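\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title[HMS for polyhedral forms]{On homological mirror symmetry for Klein's polyhedral forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove homological mirror symmetry for a class of Landau-Ginzburg orbifolds with non-abelian
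symmetry groups, including groups that are not monomial in any coordinates. The potentials are Klein's
ground forms of even degree for the dihedral, tetrahedral, octahedral and icosahedral groups. With one
exception, we identify their categories of equivariant matrix factorizations with Fukaya-Seidel
categories of explicit isolated singularities. For example, the octahedral octic is mirror to
$x^4+y^4+z^4$. The remaining case is reduced to Takahashi's conjecture for one polynomial.
As a consequence, these Fukaya-Seidel categories carry actions of the representation categories of the
polyhedral groups.
\end{abstract}
\maketitle

\section{Introduction}

Recall that the Berglund-H\"ubsch construction \cite{BH} takes an invertible polynomial $w$ and produces a
mirror $w^\vee$ by transposing the matrix of exponents. Takahashi's conjecture (see
\cite[Conj.\ 4.3]{Ebeling}) predicts an equivalence
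\begin{equation}\label{hms-eq}
D(F(w^\vee))\simeq D(\MF_{\Ga_w}(w)).
\end{equation}
On the left is the derived Fukaya-Seidel category, and on the right $\Ga_w$ is the group of all diagonal
transformations that preserve $w$ up to a scalar. Futaki and Ueda proved \eqref{hms-eq} when $w^\vee$ is a
sum of polynomials of types $A$ and $D$ \cite{FU1,FU2}, and Habermann and Smith proved it in two
variables \cite{HS}. For chain polynomials, Polishchuk and Varolgunes \cite{PV} gave a recursive description
of the right-hand side using variation of GIT, and sketched its analog for the left-hand side.

A polynomial may have many more linear symmetries than the diagonal ones, and one would like to know the
mirror when all of them are taken into account. Non-abelian versions of the duality have been studied on the
level of Euler characteristics and state spaces, for groups generated by diagonal symmetries and permutations
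of variables \cite{EG,PWW}. They still rely on the matrix of exponents, so they make no prediction for
a group that is not monomial.

In the present work we find mirrors for the most classical such groups, the symmetry groups of the Platonic
solids. The mirrors turn out to be ordinary isolated singularities, with no group on the A-side.

\subsection{Ground forms and the main result}\label{ss-main}

Let $V=\C^2$ and let $\ov{G}\subset\PGL(V)$ be a finite non-cyclic subgroup of order $d$. The quotient map
$\P(V)\to\P(V)/\ov{G}$ has three branch points, whose orders are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
A {\it ground form} is a reduced equation $g$ of one of the three ramified fibers. We write $r$ for the order
of the corresponding branch point and $p,q$ for the other two orders. Thus, $\deg g=d/r$. We always assume that
$$\deg g=2N, \qquad N\ge 2,$$
which is automatic unless $\ov{G}$ is dihedral.

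Let $\Ga\subset\GL(V)$ be the preimage of $\ov{G}$. This is a one-dimensional non-abelian group, and it
rescales $g$ by a character. Hence, we have the $\mathbb{Z}$-graded category $\MF_\Ga(g)$ of
$\Ga$-equivariant matrix factorizations.

\begin{thm}\label{main-thm}
For every row of the following table there is an equivalence of triangulated categories
$$D(\MF_\Ga(g))\simeq D(F(f)).$$
$$\begin{array}{l|l|l|c}
\ov{G} & g & f & \mu(f)\\ \hline
\text{dihedral of order } 4N & s^{2N}+t^{2N} & x^{2N}+y^N+yz^2 & (2N-1)(N+1)\\
\text{tetrahedral} & s^4+2\sqrt{-3}\,s^2t^2+t^4 & x^3+y^6 & 10\\
\text{tetrahedral} & st(s^4-t^4) & x^3+y^3+z^3+u^3 & 16\\
\text{octahedral} & st(s^4-t^4) & x^3+y^3+z^6 & 20\\
\text{octahedral} & s^8+14s^4t^4+t^8 & x^4+y^4+z^4 & 27\\
\text{octahedral} & \text{ground form of degree } 12 & x^3+y^4+z^6+zu^2 & 42\\
\text{icosahedral} & st(s^{10}+11s^5t^5-t^{10}) & x^3+y^6+z^6 & 50\\
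\text{icosahedral} & \text{ground form of degree } 30 & x^3+y^5+z^{15}+zu^2 & 128
\end{array}$$
\end{thm}

Here $s,t$ are coordinates on $V$ and $\mu$ is the Milnor number. Up to isomorphism, the table contains all
pairs $(\ov{G},g)$ as above except for the icosahedral form of degree $20$.

\subsection{More details on the B-side}

The main step is the following statement, which has no exceptions.

\begin{thm}\label{B-thm}
For every pair $(\ov{G},g)$ as in Section \ref{ss-main} there is an equivalence
$$D(\MF_\Ga(g))\simeq D(\MF_{\Ga_w}(w)), \qquad\text{where } \ w=u^p+v^q+z^r+zx^N.$$
\end{thm}

Thus, a ground form with its non-abelian group can be traded for the sum of two Fermat polynomials and a
chain polynomial, with their abelian group.

To prove this we first pass from $[V/\pm1]$ to the total space of $\mathcal{O}_{\P^1}(-2)$. On the resulting
stack all stabilizers are abelian, and Klein's relation between the three ground forms presents it as a
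hypersurface in a toric stack. We absorb the equation of this hypersurface into the potential and cross one
more wall. This second crossing is an equivalence because of the Riemann-Hurwitz formula.

All the tools are known. The first step is an instance of the McKay correspondence for Landau-Ginzburg models
\cite{QV}. The presentation of $[\P^1/\ov{G}]$ as a weighted projective line goes back to Klein and
to Geigle-Lenzing \cite{GL}. The method of comparing affine models by crossing a wall and then discarding a
locus without critical points is due to Favero and Kelly \cite{FK}; it also underlies the B-side of \cite{PV}.
What we add is the combination of these tools and the resulting mirror pairs.

\subsection{Non-invertible symmetries}

In the Berglund-H\"ubsch setting, the characters of $\Ga_w$ act on the B-side, and they are expected to
correspond to the graded lifts of the diagonal symmetries of $w^\vee$ (see \cite[Sec.\ 1.2]{PV}). In our
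setting the characters have to be replaced by all representations.

\begin{thm}\label{sym-thm}
Let $(\ov{G},g,f)$ be as in Theorem \ref{main-thm}. Then the tensor category $\Rep(\ov{G})$ acts on
$D(F(f))$ by exact functors $\Phi_\rho$, with the following properties.

\noindent
(i) If $\rho$ is irreducible and $\dim\rho>1$, then $\Phi_\rho$ is not a direct sum of autoequivalences.

\noindent
(ii) Let $B\subset\ov{G}$ be a subgroup, $\Ga_B\subset\Ga$ its preimage, and $\C[\ov{G}/B]$ the algebra of
functions on $\ov{G}/B$. Then $D(\MF_{\Ga_B}(g))$ is equivalent to the category of modules over the monad
$\Phi_{\C[\ov{G}/B]}$ on $D(F(f))$.
\end{thm}

For example, the representations of the alternating group on five letters act on the Fukaya-Seidel category
of $x^3+y^6+z^6$. From this action one recovers the usual graded matrix factorizations of the twelve lines
given by the vertices of the icosahedron.

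\begin{rmk}
These results fall short of a general non-abelian duality. The method uses that $\dim V=2$, and we treat
neither products of ground forms nor the dihedral forms of odd degree. For the icosahedral form of degree $20$
the identification of the mirror is only conditional (see Remark \ref{rmk-20}). Also, we do no new Floer
theory: the A-side enters only through the theorems of Futaki and Ueda, and we do not have a symplectic
construction of the functors $\Phi_\rho$.
\end{rmk}

\subsection*{Structure of the paper}
Section \ref{s-B} is about the B-side. In Section \ref{ss-tools} we state the results on factorization
categories that we need, and in Section \ref{ss-Klein} we recall Klein's invariant theory. Theorem \ref{B-thm}
is proved in Section \ref{ss-proof}. In Section \ref{ss-Fermat} we replace the chain summand of $w$ by Fermat
polynomials when $N-1$ divides $r$. Section \ref{s-A} contains the proofs of Theorems \ref{main-thm} and
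\ref{sym-thm}.

\section{B-side}\label{s-B}

\subsection{Factorization categories}\label{ss-tools}

Let $K$ be a complex reductive group acting on a smooth quasi-affine variety $Y$, and let $W$ be a function on
$Y$ such that $W(ky)=\chi(k)W(y)$ for a character $\chi$. We call $\chi$ the weight of $W$. We denote by
$D(Y,K,W)$ the idempotent completion of the absolute derived category of coherent $K$-equivariant
factorizations of $W$, in which $[2]$ is the twist by $\chi$ (see \cite{BFK,Hirano}). When $Y$ is a
representation of $K$, this is what we mean by $D(\MF_K(W))$.

We will use four facts.

\medskip\noindent
{\bf Descent.} The category depends only on the stack $[Y/K]$ together with the line bundle $\chi$ and its
section $W$. This is immediate from the definition, and we need two instances of it.
\begin{itemize}
\item If a finite normal subgroup $K'\subset\ker\chi$ acts freely on $Y$, then
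$$D(Y,K,W)\simeq D(Y/K',K/K',W).$$
\item If $K$ acts on $\G_m$ through a surjective character $\psi$, and $W$ is a function on $Y\times\G_m$, then
$$D(Y\times\G_m,K,W)\simeq D(Y,\ker\psi,W|_{Y\times 1}).$$
\end{itemize}

\medskip\noindent
{\bf Locality} (\cite{Orlov}; see \cite{FK} for the equivariant version). If an invariant open subset
$U\subset Y$ contains all critical points of $W$, then the restriction $D(Y,K,W)\to D(U,K,W)$ is an equivalence.

\medskip\noindent
{\bf Kn\"orrer periodicity} (\cite[Thm.\ 1.2]{Hirano}, extending results of Isik and Shipman). Let $R$ be a
nonzerodivisor on $Y$ of weight $\psi$, with smooth zero scheme $Z$. Assume that $W|_Z:Z\to\A^1$ is flat. Then
$$D(Z,K,W|_Z)\simeq D(Y\times\A^1,K,W+yR),$$
where the coordinate $y$ on $\A^1$ has weight $\chi\psi^{-1}$.

\medskip\noindent
{\bf Wall crossing} (\cite[Thm.\ 3.5.2]{BFK}). Let $Y$ be a representation of $K$, and let $\la:\G_m\to K$ be
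a central one-parameter subgroup such that $\chi\circ\la=1$. Choose coordinates on $Y$ that diagonalize $\la$.
Let $Y_+$ (resp., $Y_-$) be the open subset where some coordinate of positive (resp., negative) $\la$-weight
is nonzero. If the $\la$-weights of the coordinates add up to zero, then
$$D(Y_+,K,W)\simeq D(Y_-,K,W).$$

\subsection{Klein's invariants}\label{ss-Klein}

Let $G=\Ga\cap\SL(V)$ be the binary polyhedral group, so that $\Ga=\C^*\cdot G$, and let $G'=[G,G]=[\Ga,\Ga]$.
Let $g_1,g_2$ and $g_3=g$ be the ground forms corresponding to the branch points of orders $p,q$ and $r$.
The following lemma is classical (cf.\ \cite{GL}). We include a proof since the precise form of the group
matters for us.

\begin{lem}\label{Klein-lem}
After rescaling $g_1$ and $g_2$, the map $(g_1,g_2,g_3)$ identifies $V/G'$ with the surface $S\subset\A^3$
given by the equation
$$R:=u^p+v^q+z^r=0.$$
It identifies $\Ga/G'$ with the group
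$$H=\{(t_1,t_2,t_3)\in\G_m^3 \mid t_1^p=t_2^q=t_3^r\}.$$
The action of $G'$ on $V\setminus 0$ is free, and
\begin{equation}\label{RH-eq}
\frac{d}{p}+\frac{d}{q}+\frac{d}{r}=d+2.
\end{equation}
\end{lem}

\begin{proof}
The fibers of $\P(V)\to\P(V)/\ov{G}\simeq\P^1$ are cut out by a pencil of forms of degree $d$. Every member of
this pencil is preserved by $\Ga$ up to a scalar, so $\Ga$ acts on the pencil by a single character $c$. The
forms $g_1^p,g_2^q,g_3^r$ are three pairwise non-proportional members. Hence, we can rescale $g_1$ and $g_2$ so
that these three forms add up to zero.

Each $g_i$ is a semi-invariant of $\Ga$, so it is $G'$-invariant. Conversely, since $G/G'$ is abelian, every
$G'$-invariant polynomial is a sum of homogeneous semi-invariants of $G$. The divisor of such a semi-invariant
on $\P(V)$ is a sum of $\ov{G}$-orbits, so the semi-invariant is a product of ground forms and members of the
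pencil. Thus, $\C[u,v,z]/(R)\to\C[V]^{G'}$ is surjective. Both rings are two-dimensional domains, so this map
is an isomorphism.

An element of $\Ga$ that acts trivially on $V/G'$ agrees with an element of $G'$ on a dense subset of $V$,
and therefore lies in $G'$. Hence, $\Ga/G'$ embeds into $H$, and $c$ becomes the character $t_1^p$. Since $c$
is surjective on $\Ga$, it is enough to compare the orders of its kernels in $\Ga/G'$ and in $H$.

The kernel in $H$ has order $pqr$, which is the degree of the map $(u^p,v^q):S\to\A^2$. The composition
$V\to S\to\A^2$ is given by two coprime forms of degree $d$, so it has degree $d^2$. Hence, $pqr=d^2/|G'|$.
On the other hand, every element of $\ov{G}$ has exactly $d$ lifts to $\Ga$ with $c=1$. Therefore, the kernel in
$\Ga/G'$ also has order $d^2/|G'|$.

A nontrivial element of finite order in $\SL(V)$ does not have $1$ as an eigenvalue, which gives freeness.
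Finally, \eqref{RH-eq} is the Riemann-Hurwitz formula for $\P(V)\to\P(V)/\ov{G}$.
\end{proof}

\subsection{Proof of Theorem \ref{B-thm}}\label{ss-proof}

Let $\chi$ be the weight of $g$.

\medskip\noindent
{\bf Step 1.} Let $\Ga\times\G_m$ act on $V\times\A^1$ by $(\gamma,\tau)\cdot(\xi,x)=(\gamma\xi,\tau x)$.
The function
$$W_1=g(\xi)x^N$$
has weight $\chi(\gamma)\tau^N$. Consider the central one-parameter subgroup
$$\la(t)=(t\cdot\operatorname{id}_V,\,t^{-2}).$$
It preserves $W_1$ because $\deg g=2N$, and its weights $1,1,-2$ add up to zero. By wall crossing, the open
subsets $\{x\neq0\}$ and $\{\xi\neq0\}$ have equivalent factorization categories. On the first one we use descent
to set $x=1$. This gives
$$D(\MF_\Ga(g))\simeq D\bigl((V\setminus0)\times\A^1,\ \Ga\times\G_m,\ W_1\bigr).$$

\medskip\noindent
{\bf Step 2.} The finite normal subgroup $G'$ preserves $W_1$ and acts freely on $(V\setminus0)\times\A^1$.
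Set $T=H\times\G_m$. By descent and Lemma \ref{Klein-lem}, our category is equivalent to
$$D\bigl((S\setminus0)\times\A^1,\ T,\ zx^N\bigr).$$

\medskip\noindent
{\bf Step 3.} The variety $(S\setminus0)\times\A^1$ is the zero scheme of $R$ in $(\A^3\setminus0)\times\A^1$.
It is smooth and irreducible, and $zx^N$ is nonconstant on it, hence flat. By Kn\"orrer periodicity, our
category is equivalent to
$$D\bigl((\A^3\setminus0)\times\A^2,\ T,\ W_2\bigr), \qquad W_2=y(u^p+v^q+z^r)+zx^N.$$
The character group of $T$ is generated by the weights $\ov{u},\ov{v},\ov{z},\ov{x},\ov{y}$ of the five
coordinates, with the defining relations
\begin{equation}\label{T-eq}
p\ov{u}+\ov{y}=q\ov{v}+\ov{y}=r\ov{z}+\ov{y}=\ov{z}+N\ov{x}.
\end{equation}

\medskip\noindent
{\bf Step 4.} The image of $\la$ in $T$ preserves $W_2$. Its weights on the coordinates $u,v,z,x,y$ of $\A^5$ are
$$\frac{d}{p},\quad \frac{d}{q},\quad \frac{d}{r},\quad -2,\quad -d.$$
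By \eqref{RH-eq}, they add up to zero. The variety in Step 3 is exactly $\A^5_+$. By wall crossing, our category
is equivalent to
$$D(\A^5_-,T,W_2), \qquad \A^5_-=\{(x,y)\neq(0,0)\}.$$

\medskip\noindent
{\bf Step 5.} At a point of $\A^5_-$ with $y=0$ we have $\partial_zW_2=x^N\neq0$. By locality, we can
replace $\A^5_-$ by the open subset $\{y\neq0\}$. The character $\ov{y}$ is nontrivial on $\la$, hence
surjective, so we can use descent to set $y=1$. Then $W_2$ becomes $w$. The character group of $\ker\ov{y}$ is
obtained by setting $\ov{y}=0$ in \eqref{T-eq}, so $\ker\ov{y}=\Ga_w$. Thus, our category is equivalent to
$D(\MF_{\Ga_w}(w))$. \qed

\subsection{Passing to Fermat polynomials}\label{ss-Fermat}

The next lemma is a special case of the construction in \cite{FK}. We spell it out.

\begin{lem}\label{Fermat-lem}
Assume that $r=k(N-1)$ for an integer $k$, and set
$$w'=u^p+v^q+x^N+y^{kN}.$$
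Then $D(\MF_{\Ga_w}(w))\simeq D(\MF_{\Ga_{w'}}(w'))$.
\end{lem}

\begin{proof}
Consider the function
$$W=u^p+v^q+z^ry^{kN}+zx^N$$
on $\A^5$. Let $K$ be the group of diagonal transformations that rescale its four monomials by a common factor.
It contains the one-parameter subgroup with weights $0,0,-N,1,N-1$ on $u,v,z,x,y$. This subgroup preserves $W$
because $r=k(N-1)$, and its weights add up to zero. Hence,
$$D(\{z\neq0\},K,W)\simeq D(\{(x,y)\neq(0,0)\},K,W).$$
On the left we set $z=1$ and get $D(\MF_{\Ga_{w'}}(w'))$. On the right we have $\partial_zW=x^N\neq0$ along
$y=0$. Hence, we can restrict to $\{y\neq0\}$ and set $y=1$, which gives $D(\MF_{\Ga_w}(w))$.
\end{proof}

\section{Comparison with the A-side}\label{s-A}

\subsection{Proof of Theorem \ref{main-thm}}

We use the following result.

\begin{thm}[\cite{FU1,FU2}]\label{FU-thm}
Let $f$ be a sum, in disjoint sets of variables, of polynomials $x^{n+1}$ (type $A_n$) and $x^{n-1}+xz^2$ (type
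$D_n$). Then $D(F(f))$ and $D(\MF_{\Ga_{f^\vee}}(f^\vee))$ are both equivalent to the bounded derived category of
the tensor product of the path algebras of the corresponding Dynkin quivers.
\end{thm}

In particular, for such $f$ a summand $x^2$ can be dropped without changing $D(F(f))$. By Theorem \ref{B-thm},
it remains to identify $D(\MF_{\Ga_w}(w))$. There are two cases.

If $N-1$ divides $r$, we apply Lemma \ref{Fermat-lem} and then Theorem \ref{FU-thm} to the self-dual
polynomial $w'$. This covers the following rows:
$$\begin{array}{l|c|c|c|c|c}
\ov{G} & \deg g & (p,q) & r & N & \text{exponents of } w'\\ \hline
\text{dihedral of order } 8 & 4 & (2,4) & 2 & 2 & (2,4,2,4)\\
\text{tetrahedral} & 4 & (2,3) & 3 & 2 & (2,3,2,6)\\
\text{tetrahedral} & 6 & (3,3) & 2 & 3 & (3,3,3,3)\\
\text{octahedral} & 6 & (2,3) & 4 & 3 & (2,3,3,6)\\
\text{octahedral} & 8 & (2,4) & 3 & 4 & (2,4,4,4)\\
\text{icosahedral} & 12 & (2,3) & 5 & 6 & (2,3,6,6)
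\end{array}$$
Dropping the squares we get the polynomials $f$ of Theorem \ref{main-thm}. For the first row we also note that
$y^2+yz^2$ becomes $y^2+z^4$ after a change of variables.

If $r=2$ and $N\ge3$, then
$$w^\vee=u^p+v^q+x^N+xz^2$$
is the sum of polynomials of types $A_{p-1}$, $A_{q-1}$ and $D_{N+1}$, so Theorem \ref{FU-thm} applies directly.
This covers the remaining rows. Indeed, $(p,q)=(2,2N)$ for the dihedral forms, $(p,q,N)=(3,4,6)$ for the
octahedral form of degree $12$, and $(p,q,N)=(3,5,15)$ for the icosahedral form of degree $30$. \qed

\begin{rmk}\label{rmk-20}
For the icosahedral form of degree $20$ we have $(p,q,r,N)=(2,5,3,10)$. By Theorem \ref{B-thm}, the equivalence
$$D(\MF_\Ga(g))\simeq D(F(u^2+v^5+x^{10}+xz^3))$$
holds if and only if \eqref{hms-eq} holds for $w=u^2+v^5+z^3+zx^{10}$. This polynomial is not covered by Theorem
\ref{FU-thm}. Since its chain summand is covered by \cite{HS}, what is missing is a Thom-Sebastiani formula for
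Fukaya-Seidel categories in this case, which we do not prove.
\end{rmk}

\subsection{Proof of Theorem \ref{sym-thm}}

A representation $\rho$ of $\ov{G}$ is also a representation of $\Ga$. Tensoring with it defines an action of
$\Rep(\ov{G})$ on $D(\MF_\Ga(g))$, which we transport to $D(F(f))$ by Theorem \ref{main-thm}. Both assertions can
be checked on the B-side.

\medskip\noindent
(i) Let $E$ be the Koszul factorization that stabilizes the residue field at the origin. Since $g$ is singular
at the origin, the non-equivariant morphisms from $E$ to itself form the space $\bigwedge^*V$ (see
\cite[Sec.\ 4]{Dyckerhoff}). Its even part is spanned by the identity and by $\bigwedge^2V$. The second summand
has cohomological degree $2$, and $[2]$ is the twist by $\chi$. Therefore, for representations $\rho,\sigma$ of
$\ov{G}$ we get
$$\Hom(\rho\otimes E,\sigma\otimes E)=\bigl(\rho^*\otimes\sigma\otimes(\C\oplus\ell)\bigr)^\Ga,$$
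where $\ell$ is a character whose restriction to the scalars has weight $\pm(2N-2)\neq0$. The scalars act
trivially on $\rho$ and $\sigma$, so this space is $\Hom_{\ov{G}}(\rho,\sigma)$. Thus, the functor
$\rho\mapsto\rho\otimes E$ is fully faithful.

Now let $\rho$ be irreducible with $\dim\rho>1$. Then $\Phi_\rho(E)$ is indecomposable. So if $\Phi_\rho$ were a
direct sum of autoequivalences, it would be a single autoequivalence. But it sends the indecomposable object
$\rho^*\otimes E$ to $\rho\otimes\rho^*\otimes E$, which has $E$ as a proper direct summand. This is a
contradiction.

\medskip\noindent
(ii) The subgroup $\Ga_B$ has finite index in $\Ga$, and $\Ga/\Ga_B=\ov{G}/B$. The restriction functor
$$\operatorname{Res}:D(\MF_\Ga(g))\to D(\MF_{\Ga_B}(g))$$
has the coinduction functor $\operatorname{Coind}$ as a right adjoint, and the monad
$\operatorname{Coind}\circ\operatorname{Res}$ is tensoring with the algebra $\C[\ov{G}/B]$. The counit
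$\operatorname{Res}\circ\operatorname{Coind}\to\operatorname{id}$ has a natural section, given by the summand
of the trivial coset. An adjunction between idempotent complete additive categories whose counit is naturally
split is monadic \cite[Lem.\ 2.10]{BDS}. This gives the assertion. \qed

\end{document}
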